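\documentclass[twoside,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide,enumerate,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}%
  {\nobreak\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Lip}{\mathbf{Lip}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{Inverse Design in Space Dependent Conservation Laws\\
    and Hamilton-Jacobi Equations: a Short Proof}}
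\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent Take a Conservation Law, or a Hamilton-Jacobi equation,
  whose convex flux varies in space. Colombo, Perrollaz and Sylla
  determined which profiles can be attained and from which data, and
  found a profile with a shock that comes from one datum only. We give
  short proofs of these three results, under the original
  assumptions. We start from the Lax--Oleinik formula and use neither
  generalized characteristics nor semiconcavity. In the example, the
  solution never has to be constructed.
\end{abstract}

\section{Introduction}

We give a short proof of the characterization of \emph{inverse
  designs} obtained in~\cite{CPS}. The equations concerned are the
scalar conservation law
\begin{equation}
  \label{eq:cl}\tag{\textbf{CL}}
  \left\{
    \begin{array}{l@{\qquad}l}
      \partial_t u + \partial_x \left(H(x,u)\right) = 0
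      & (t,x) \in \mathopen]0,+\infty\mathclose[ \times \R
      \\
      u(0,x) = u_o(x) & x \in \R
    \end{array}
  \right.
\end{equation}
and its integrated form
\begin{equation}
  \label{eq:hj}\tag{\textbf{HJ}}
  \left\{
    \begin{array}{l@{\qquad}l}
      \partial_t U + H(x,\partial_x U) = 0
      & (t,x) \in \mathopen]0,+\infty\mathclose[ \times \R
      \\
      U(0,x) = U_o(x) & x \in \R \,.
    \end{array}
  \right.
\end{equation}
The assumptions on $H$, in force throughout, are those of~\cite{CPS}:
\begin{align}
  \label{eq:C3}\tag{\textbf{C3}}
  & H \in \Ck3(\R^2;\R) \,;
  \\
  \label{eq:CNH}\tag{\textbf{CNH}}
  & \text{for some } X>0, \quad \partial_x H(x,p) = 0
    \text{ whenever } |x| \geq X \,;
  \\
  \label{eq:CVX}\tag{\textbf{CVX}}
  & \text{each } \partial_p H(x,\cdot) \colon \R \to \R
    \text{ is an increasing $\Ck1$ diffeomorphism.}
\end{align}
Entropy solutions to~\eqref{eq:cl} then form a semigroup $S^{CL}$ on
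$\Lp\infty(\R;\R)$, and viscosity solutions to~\eqref{eq:hj} form a
semigroup $S^{HJ}$ on $\Lip(\R;\R)$, see~\cite{CPSwp}. Given $T>0$ and
a target $w$ or $W$, the problem is to describe
\begin{align*}
  I_T^{CL}(w)
  & \coloneqq \left\{u_o \in \Lp\infty(\R;\R) \colon S_T^{CL} u_o = w\right\},
  \\
  I_T^{HJ}(W)
  & \coloneqq \left\{U_o \in \Lip(\R;\R) \colon S_T^{HJ} U_o = W\right\}.
\end{align*}

For $H$ independent of $x$, it was solved in~\cite{CP} and, in any
dimension, in~\cite{EZ}, by means of the backward solutions
of~\cite{BCJS}. A localized version is in~\cite{CPloc}, and
discontinuous fluxes are treated in~\cite{AT}. In the present setting,
the answer consists of Theorems~3.2, 3.3 and~4.1 in~\cite{CPS}; see
also~\cite{CPSpec}. There, the first two rest on the semiconcavity of
viscosity solutions, on Dafermos' generalized
characteristics~\cite{Dafermos}, and on a proof that the extremal ones
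minimize the action. The third requires the construction of a solution
orbit by orbit, together with the study of a period function through
Chicone's criterion~\cite{Chicone} and a Sturm sequence.

The work closest to ours in method is~\cite{CCH}, on attainability for
Tonelli Hamiltonians on compact manifolds. It combines an order
theoretic argument with semiconcavity and with the correspondence
between reachable gradients and
minimizers~\cite[Theorem~6.4.9]{CS}. Thus, both~\cite{CPS}
and~\cite{CCH} import a regularity theory for the decisive step, which
is to identify optimal curves from the target alone.

No such theory is needed below. We attach to $W$ one nonnegative
functional on curves and consider its zeros. A first variation shows
that they are ordered. One monotone limit then gives, all at once, the
traces of $W'$, the optimality of the rays traced back from them, and
the set where the datum is determined (Lemma~\ref{lem:limit}). The
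attainability criterion follows from the connectedness of $\R$. The
example reduces to a comparison of two speeds and to one trial curve.

The tools themselves are classical. Lemma~\ref{lem:cover} is an
instance of the covering criterion of Vorobyev and Zimmermann for
max-plus linear equations, see~\cite{AGK}, and is close
to~\cite[\S~3.1]{CCH}. Exchanging the tails of two minimizers is
standard in Aubry--Mather theory~\cite{Bangert} and is also used
in~\cite[Lemma~5.9]{CPS}. In the $x$-independent case, Hopf~\cite{Hopf}
and Lax~\cite{Lax} already obtained traces from the monotonicity of
minimizers. The trial curve comes from Jacobi's conjugate point
test. The contribution of this note is to show that these tools
suffice.

Section~\ref{sec:not} fixes the notation and states the two results we
take from the literature. The theorems are in Sections~\ref{sec:main}
and~\ref{sec:ex}, their proofs in Section~\ref{sec:proofs}.

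\section{Notations and Definitions}
\label{sec:not}

Fix $T>0$. A \emph{curve} is an element of $\Lip([0,T];\R)$. The
Lagrangian and the action of a curve $\gamma$ are
\begin{displaymath}
  L(x,v) \coloneqq \sup_{p \in \R} \left(p\,v - H(x,p)\right)
  \quad \mbox{ and } \quad
  \cA(\gamma) \coloneqq \int_0^T L\left(\gamma(s),\dot\gamma(s)\right) \dd s \,.
\end{displaymath}
A \emph{ray} is the first component $q$ of a solution on $[0,T]$ to
\begin{equation}
  \label{eq:HS}\tag{\textbf{HS}}
  \dot q = \partial_p H(q,p) \,, \qquad \dot p = -\partial_x H(q,p) \,,
\end{equation}
and $\cR_T$ is the set of rays. By~\eqref{eq:CVX} and the Implicit
Function Theorem, $L$ is of class $\Ck1$, with $\partial_v L(x,v) = p$
and $\partial_x L(x,v) = -\partial_x H(x,p)$ when
$v = \partial_p H(x,p)$. Hence, along solutions to~\eqref{eq:HS},
\begin{equation}
  \label{eq:EL}
  p = \partial_v L(q,\dot q)
  \quad \mbox{ and } \quad
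  \dot p = \partial_x L(q,\dot q) \,.
\end{equation}
In particular, a ray $q$ determines its \emph{momentum} $p$, which we
denote by $p_q$.

By~\eqref{eq:CNH}, the functions $H$, $L$ and their first derivatives
are bounded on each strip $\R \times [-k,k]$. Let $c_k$ bound $|H|$ and
$|L|$ there. Since $H(x,p) + L(x,v) \geq p\,v$, for all $x,p,v$ and
all $k \geq 0$,
\begin{equation}
  \label{eq:coercive}
  H(x,p) \geq k\,|p| - c_k
  \quad \mbox{ and } \quad
  L(x,v) \geq k\,|v| - c_k \,.
\end{equation}
As $H$ is constant along a solution to~\eqref{eq:HS}, both $p$ and
$\dot q$ stay bounded. So, solutions are global and depend
continuously on their data.

For $W \in \Lip(\R;\R)$ and $w = W'$, the traces $w(x\pm)$ are the
limits of $W'(z)$ as $z \to x\pm$ through points of
differentiability. When $w(x-)$ exists, set
\begin{equation}
  \label{eq:pi}
  \pi_w(x) \coloneqq \xi_x(0) \,,
  \quad \mbox{ where } \xi_x \in \cR_T \,, \quad
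  \xi_x(T) = x \,, \quad p_{\xi_x}(T) = w(x-) \,.
\end{equation}

Only two facts about the semigroups are used. Both concern the forward
Cauchy problem and both are taken as background in~\cite{CPS}, too. Let
$U_o \in \Lip(\R;\R)$.

\begin{enumerate}[\bf(A)]
\item \textbf{Lax--Oleinik formula.} The function $S_T^{HJ} U_o$ is
  Lipschitz continuous and, for all $x \in \R$,
  \begin{displaymath}
    (S_T^{HJ} U_o)(x)
    = \min \left\{ U_o\left(\gamma(0)\right) + \cA(\gamma) \colon
      \gamma \mbox{ is a curve and } \gamma(T) = x \right\} ,
  \end{displaymath}
  the minimum being attained at a ray. See~\cite[Theorem~8.3.12 and
  Corollary~8.3.15]{Sylla} for the present assumptions,
  or~\cite{Fathi} for general Tonelli Hamiltonians.

\item \textbf{Correspondence.} $S_T^{CL}(U_o') = (S_T^{HJ} U_o)'$,
  see~\cite[Theorem~2.20]{CPSwp}. This serves only to translate
  statements from~\eqref{eq:hj} to~\eqref{eq:cl}.
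\end{enumerate}

\section{Attainable Profiles and Their Inverse Designs}
\label{sec:main}

Following~\cite{CPS}, associate with $W \in \Lip(\R;\R)$ the function
\begin{equation}
  \label{eq:Ustar}
  U_o^*(y) \coloneqq
  \sup \left\{ W\left(q(T)\right) - \cA(q) \colon
    q \in \cR_T \,,\ q(0) = y \right\} .
\end{equation}
Define the \emph{excess} of a curve $\gamma$ by
\begin{equation}
  \label{eq:E}
  \cE(\gamma) \coloneqq
  U_o^*\left(\gamma(0)\right) + \cA(\gamma) - W\left(\gamma(T)\right)
\end{equation}
and collect the rays with no excess, and their endpoints, in the sets
\begin{equation}
  \label{eq:M}
  \cM \coloneqq \left\{q \in \cR_T \colon \cE(q) = 0\right\}
  \quad \mbox{ and } \quad
  \cG \coloneqq \left\{\left(q(0),q(T)\right) \colon q \in \cM\right\} .
\end{equation}
None of these objects refers to an initial datum. The first result
tells when $W$ can be attained.

\begin{theorem}[{\cite[Theorem~3.2]{CPS}}]
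  \label{th:attain}
  Assume~\eqref{eq:C3}--\eqref{eq:CNH}--\eqref{eq:CVX}. For $T>0$ and
  $W \in \Lip(\R;\R)$, each of the statements below implies the other
  two:
  \begin{enumerate}[\bf(1)]
  \item $U_o^* \in I_T^{HJ}(W)$.
  \item $I_T^{HJ}(W) \neq \emptyset$.
  \item If $(y,a), (y,b) \in \cG$ and $a \leq x \leq b$, then
    $(y,x) \in \cG$.
  \end{enumerate}
  When they hold, $W'$ has both traces at every point and $\pi_{W'}$
  is a nondecreasing function on $\R$.
\end{theorem}

\noindent See \S~\ref{ss:attain} for the proof. The main result lists
all the data that lead to an attainable $W$.

\begin{theorem}[{\cite[Theorem~3.3]{CPS}}]
  \label{th:main}
  Assume~\eqref{eq:C3}--\eqref{eq:CNH}--\eqref{eq:CVX}. Let $T>0$ and
  $W \in \Lip(\R;\R)$, with $I_T^{HJ}(W) \neq \emptyset$. A function
  $U_o \in \Lip(\R;\R)$ belongs to $I_T^{HJ}(W)$ if and only if
  \begin{displaymath}
    (i) \quad U_o \geq U_o^* \mbox{ on } \R
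    \qquad \mbox{ and } \qquad
    (ii) \quad U_o = U_o^* \mbox{ on } \overline{\pi_{W'}(\R)} \,.
  \end{displaymath}
\end{theorem}

\noindent This is proved in \S~\ref{ss:main}, together with its
translation to~\eqref{eq:cl}.

\begin{corollary}
  \label{cor:CL}
  Assume~\eqref{eq:C3}--\eqref{eq:CNH}--\eqref{eq:CVX}. Let $T>0$,
  $W \in \Lip(\R;\R)$ and $w = W'$, with $I_T^{CL}(w) \neq
  \emptyset$. Set $u_o^* \coloneqq (U_o^*)'$. A function
  $u_o \in \Lp\infty(\R;\R)$ belongs to $I_T^{CL}(w)$ if and only if
  the map
  $y \mapsto \int_{\pi_w(0)}^y \left(u_o(z) - u_o^*(z)\right) \dd z$
  is nonnegative and vanishes on $\pi_w(\R)$.
\end{corollary}

The form of these conditions shows that nonempty inverse designs are
convex cones, with vertex $U_o^*$ or $u_o^*$. They are closed in
$\Lip(\R;\R)$ for pointwise convergence, respectively in
$\Lp\infty(\R;\R)$ for $\Lp1_{\mathbf{loc}}$ convergence. This
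recovers~\cite[Corollaries~3.4 and~3.5]{CPS}.

\section{A Shock with Only One Initial Datum}
\label{sec:ex}

When $H$ is independent of $x$, an attainable profile with a jump
comes from infinitely many data~\cite{CP}. A potential well is enough
to destroy this property.

\begin{theorem}[{\cite[Theorem~4.1]{CPS}}]
  \label{th:example}
  The Hamiltonian
  \begin{equation}
    \label{eq:g}
    H(x,p) \coloneqq \frac{p^2}{2} + g(x) \,,
    \qquad
    g(x) \coloneqq 1 - \left(\max\{0,\, 1-x^2\}\right)^4
  \end{equation}
  satisfies~\eqref{eq:C3}--\eqref{eq:CNH}--\eqref{eq:CVX}. Let
  $u_o(x) \coloneqq 2 \sgn x$ and $w \coloneqq S_T^{CL} u_o$. For every
  $T>0$, we have $I_T^{CL}(w) = \{u_o\}$. If $T > \pi/(2\sqrt2)$, then
  $w$ has a jump at $x=0$.
\end{theorem}

The proof, in \S~\ref{ss:example}, makes little use of the formula for
$g$. It applies to any even $g \in \Ck3(\R;[0,1])$ that is
nondecreasing on $\R_+$ and eventually constant, with $g(0) = 0$ and
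$g''(0) > 0$. The jump is then present for $T > \pi/\sqrt{g''(0)}$. In
particular, the monotonicity of the period function plays no role. We
neither need nor reprove the piecewise $\Ck1$ description of the
solution in~\cite[Proposition~5.17]{CPS}.

\section{Proofs}
\label{sec:proofs}

In the next three lemmas, $W \in \Lip(\R;\R)$ is fixed and the
notation is that of~\eqref{eq:Ustar}--\eqref{eq:M}.

\begin{lemma}
  \label{lem:cover}
  \begin{enumerate}[\bf(a)]
  \item $U_o^*$ is Lipschitz continuous, $\cE \geq 0$ on all curves,
    and every $y \in \R$ is the initial point of a ray in $\cM$.
  \item A function $U_o \in \Lip(\R;\R)$ is in $I_T^{HJ}(W)$ if and
    only if $U_o \geq U_o^*$ and, for every $x \in \R$, there is a
    $q \in \cM$ with $q(T) = x$ and
    $U_o\left(q(0)\right) = U_o^*\left(q(0)\right)$.
  \end{enumerate}
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:cover}}
  The Hamiltonian $H(x,-p)$ satisfies the same assumptions as $H$. Its
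  Lagrangian is $L(x,-v)$ and its rays are the maps $s \mapsto q(T-s)$
  with $q \in \cR_T$. Apply~\textbf{(A)} to it, with datum $-W$, and
  reverse time. The function
  \begin{displaymath}
    y \mapsto
    \min \left\{ \cA(\gamma) - W\left(\gamma(T)\right) \colon
      \gamma \mbox{ is a curve and } \gamma(0) = y \right\}
  \end{displaymath}
  is then Lipschitz continuous and the minimum is attained at a
  ray. So this function is $-U_o^*$, and~\textbf{(a)} follows.

  Next, \textbf{(A)} and~\eqref{eq:E} give
  \begin{displaymath}
    (S_T^{HJ} U_o)(x) - W(x)
    = \min_{q \in \cR_T,\ q(T) = x}
    \left[ (U_o - U_o^*)\left(q(0)\right) + \cE(q) \right] .
  \end{displaymath}
  If the left hand side vanishes for all $x$, the bracket is
  nonnegative on every ray. Choosing a ray in $\cM$ that starts from
  $y$, we get $U_o(y) \geq U_o^*(y)$. Whenever $U_o \geq U_o^*$, both
  terms in the bracket are nonnegative, so the minimum is $0$ exactly
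  when both vanish on some ray ending at $x$. This is~\textbf{(b)}.
\end{proofof}

\begin{lemma}
  \label{lem:M}
  \begin{enumerate}[\bf(a)]
  \item There is a constant $C$ such that $|\dot q| + |p_q| \leq C$ for
    all $q \in \cM$. Any sequence $q_n$ in $\cM$ with $q_n(0)$ or
    $q_n(T)$ bounded has a subsequence along which
    $(q_n,p_{q_n}) \to (q,p_q)$ uniformly, for some $q \in \cM$.
  \item If $q \in \cM$ and $W$ is differentiable at $q(T)$, then
    $p_q(T) = W'\left(q(T)\right)$.
  \item If $q,r \in \cM$ and $q(T) < r(T)$, then $q \leq r$ on $[0,T]$.
  \end{enumerate}
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:M}}
  By Lemma~\ref{lem:cover}, a curve with no excess minimizes $\cE$
  among all curves.

  \paragraph{Proof of (a).} Let $\ell$ be a Lipschitz constant for $W$.
  Comparing $q \in \cM$ with the constant curve $q(0)$ and
  using~\eqref{eq:coercive}, we find
  \begin{displaymath}
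    (\ell+1) \int_0^T |\dot q| \dd s - c_{\ell+1} T
    \leq \cA(q)
    \leq W\left(q(T)\right) - W\left(q(0)\right) + c_0 T
    \leq \ell \int_0^T |\dot q| \dd s + c_0 T \,.
  \end{displaymath}
  Hence, $|\dot q| \leq c_0 + c_{\ell+1}$ at some time. At that time,
  $p_q = \partial_v L(q,\dot q)$ and $H(q,p_q)$ are bounded
  independently of $q$. Since $H(q,p_q)$ is constant,
  \eqref{eq:coercive} bounds $p_q$, and thus $\dot q$, on all of
  $[0,T]$. For the second statement, extract a subsequence along which
  $\left(q_n(0),p_{q_n}(0)\right)$ converges. By continuous dependence
  in~\eqref{eq:HS}, $q_n$, $p_{q_n}$ and $\dot q_n$ converge uniformly,
  the limit is a ray, and $\cE(q_n) = 0$ passes to the limit.

  \paragraph{Proof of (b).} For a curve $\gamma$ and
  $\varphi \in \Ck1([0,T];\R)$,
  \begin{equation}
    \label{eq:var}
    \frac{\mathrm{d}}{\mathrm{d}h} \cA(\gamma + h\,\varphi) \Big|_{h=0}
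    = \int_0^T \left( \partial_x L(\gamma,\dot\gamma) \, \varphi
      + \partial_v L(\gamma,\dot\gamma) \, \dot\varphi \right) \dd s \,.
  \end{equation}
  By~\eqref{eq:EL}, on an interval where $\gamma$ coincides with a ray
  $q$, the integrand is the derivative of $p_q \, \varphi$. Taking
  $\varphi(s) = s/T$, we obtain
  $0 = \frac{\mathrm{d}}{\mathrm{d}h} \cE(q + h\,\varphi) \big|_{h=0} =
  p_q(T) - W'\left(q(T)\right)$.

  \paragraph{Proof of (c).} Otherwise, $q(\tau) = r(\tau)$ for some
  $\tau \in \mathopen]0,T\mathclose[$. Let $\gamma$ follow $q$ up to
  time $\tau$ and $r$ afterwards, and let $\tilde\gamma$ do the
  opposite. Then, $\cE(\gamma) + \cE(\tilde\gamma) = \cE(q) + \cE(r) = 0$,
  so that $\cE(\gamma) = 0$. Now~\eqref{eq:var} with
  $\varphi(s) = s\,(T-s)$ gives
  $0 = \left(p_q(\tau) - p_r(\tau)\right) \varphi(\tau)$. Thus,
  $(q,p_q)$ and $(r,p_r)$ solve~\eqref{eq:HS} and agree at $\tau$. They
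  coincide, against $q(T) < r(T)$.
\end{proofof}

\begin{lemma}
  \label{lem:limit}
  Suppose that for each $z \in \R$ a ray $q_z \in \cM$ with
  $q_z(T) = z$ is given. Then, for every $x \in \R$, the traces
  $W'(x\pm)$ exist, the ray $\xi_x$ in~\eqref{eq:pi} belongs to $\cM$,
  and
  \begin{displaymath}
    \pi_{W'}(x) = \lim_{z \to x-} q_z(0) \,.
  \end{displaymath}
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:limit}}
  We use the three parts of Lemma~\ref{lem:M}. By~\textbf{(c)},
  $z \mapsto q_z(s)$ is nondecreasing for each $s$, so $q_z$ has a
  pointwise limit $\xi$ as $z \to x-$, and $\xi(T) =
  x$. By~\textbf{(a)}, every sequence $z_n \to x-$ has a subsequence
  along which rays and momenta converge uniformly to an element of
  $\cM$ and to its momentum. That element can only be $\xi$. Hence,
  $\xi \in \cM$ and $p_{q_z}(T) \to p_\xi(T)$ as $z \to x-$.
  By~\textbf{(b)}, $p_{q_z}(T) = W'(z)$ wherever $W'(z)$ exists.
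  Therefore, $W'(x-)$ exists and equals $p_\xi(T)$, which means that
  $\xi = \xi_x$. Letting $z \to x+$ gives the right trace in the same
  way.
\end{proofof}

\subsection{Proof of Theorem~\ref{th:attain}}
\label{ss:attain}

\begin{proofof}{Theorem~\ref{th:attain}}
  Consider the further statement
  \begin{equation}
    \label{eq:onto}
    \forall\, x \in \R \quad \exists\, q \in \cM \colon \quad q(T) = x \,.
  \end{equation}
  Trivially \textbf{(1)} implies~\textbf{(2)}. By~\textbf{(b)} in
  Lemma~\ref{lem:cover}, \textbf{(2)} implies~\eqref{eq:onto}
  and~\eqref{eq:onto} implies~\textbf{(1)}. Under~\eqref{eq:onto},
  Lemma~\ref{lem:limit} gives the traces of $W'$ and shows that all
  $\xi_x$ are in $\cM$, so $\pi_{W'}$ is nondecreasing by~\textbf{(c)}
  in Lemma~\ref{lem:M}. It remains to compare~\eqref{eq:onto}
  with~\textbf{(3)}.

  \paragraph{Proof of \eqref{eq:onto} $\implies$ (3).} Let
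  $q,r \in \cM$ start from $y$, with $q(T) < x < r(T)$. Choose
  $\xi \in \cM$ ending at $x$. By~\textbf{(c)} in Lemma~\ref{lem:M},
  $q \leq \xi \leq r$. So, $\xi(0) = y$ and $(y,x) \in \cG$.

  \paragraph{Proof of (3) $\implies$ \eqref{eq:onto}.} Fix $x \in \R$.
  By~\textbf{(a)} in Lemma~\ref{lem:cover}, the sets
  \begin{displaymath}
    F_- \coloneqq \left\{q(0) \colon q \in \cM \,,\ q(T) \leq x\right\}
    \quad \mbox{ and } \quad
    F_+ \coloneqq \left\{q(0) \colon q \in \cM \,,\ q(T) \geq x\right\}
  \end{displaymath}
  cover $\R$. By~\textbf{(a)} in Lemma~\ref{lem:M}, they are closed and
  $x \pm C\,T \in F_\pm$. Since $\R$ is connected, they share a point
  $y$. Thus, $(y,a), (y,b) \in \cG$ for some $a \leq x \leq b$,
  and~\textbf{(3)} yields $(y,x) \in \cG$.
\end{proofof}

\subsection{Proof of Theorem~\ref{th:main}}
\label{ss:main}

\begin{proofof}{Theorem~\ref{th:main}}
  Let $U_o \in I_T^{HJ}(W)$. Part~\textbf{(b)} of Lemma~\ref{lem:cover}
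  gives~$(i)$ and, for each $z$, a ray $q_z \in \cM$ ending at $z$ such
  that $U_o = U_o^*$ at $q_z(0)$. The set where $U_o = U_o^*$ is
  closed. By Lemma~\ref{lem:limit}, it contains every $\pi_{W'}(x)$,
  whence~$(ii)$.

  Conversely, assume~$(i)$ and~$(ii)$. As
  $I_T^{HJ}(W) \neq \emptyset$, \eqref{eq:onto} holds and
  Lemma~\ref{lem:limit} applies. For every $x$, the ray $\xi_x$ is then
  in $\cM$, ends at $x$ and starts from $\pi_{W'}(x)$, where
  $U_o = U_o^*$. By~\textbf{(b)} in Lemma~\ref{lem:cover},
  $U_o \in I_T^{HJ}(W)$.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:CL}}
  By~\textbf{(A)}, $S_T^{HJ}$ commutes with the addition of
  constants. So, by~\textbf{(B)}, $u_o \in I_T^{CL}(w)$ if and only if
  some primitive of $u_o$ is in $I_T^{HJ}(W)$. By~$(ii)$, this can only
  be the primitive that agrees with $U_o^*$ at $\pi_w(0)$. Apply
  Theorem~\ref{th:main} to it.
\end{proofof}

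\subsection{Proof of Theorem~\ref{th:example}}
\label{ss:example}

\begin{proofof}{Theorem~\ref{th:example}}
  Since $(1-x^2)^4$ has zeros of order four at $\pm1$, \eqref{eq:C3}
  holds, while~\eqref{eq:CNH} and~\eqref{eq:CVX} are evident. The
  function $g$ is even, nondecreasing on $\R_+$ and takes values in
  $[0,1]$. Here, $L(x,v) = v^2/2 - g(x)$, rays are the solutions to
  $\ddot q = -g'(q)$, the momentum is $\dot q$, and
  $\dot q^2 + 2\,g(q)$ is constant.

  Let $U_o(x) \coloneqq 2\,|x|$ and $W \coloneqq S_T^{HJ} U_o$, so that
  $w = W'$ by~\textbf{(B)}. For every $x$, we have $\xi_x \in \cM$ by
  Lemma~\ref{lem:limit} and $U_o = U_o^*$ at $\xi_x(0)$ by
  Theorem~\ref{th:main}. With~\textbf{(A)}, this gives
  \begin{equation}
    \label{eq:min}
    2\,|\xi_x(0)| + \cA(\xi_x) = W(x) \leq 2\,|\gamma(0)| + \cA(\gamma)
    \quad \mbox{ for all curves $\gamma$ ending at } x \,.
  \end{equation}
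  Take $\gamma(s) = \xi_x(s) + h\,(1-s/T)$. By~\eqref{eq:var},
  $2\,|\xi_x(0)+h| - 2\,|\xi_x(0)| \geq \dot\xi_x(0)\,h + o(h)$ as
  $h \to 0$. Hence, each $q = \xi_x$ satisfies
  \begin{equation}
    \label{eq:start}
    \dot q(0) = 2 \sgn q(0) \ \mbox{ if } q(0) \neq 0 \,,
    \qquad
    |\dot q(0)| \leq 2 \ \mbox{ if } q(0) = 0 \,.
  \end{equation}

  \paragraph{Claim 1: If two rays $r,q$ satisfy~\eqref{eq:start} and
    $r(0) < q(0)$, then $r(T) < q(T)$.}
  Replacing $(r,q)$ by $(-q,-r)$ if necessary, we may assume
  $q(0) > 0$. By conservation of energy, a ray with initial speed $2$
  keeps a speed of at least $\sqrt2$, so it never changes
  direction. Thus,
  \begin{displaymath}
    \dot q = v(q) \,, \quad \mbox{ where } \quad
    v(z) \coloneqq \sqrt{4 + 2\,g\left(q(0)\right) - 2\,g(z)} \geq \sqrt2 \,.
  \end{displaymath}
  Moreover, $\dot r \leq v(r)$. Indeed, if $r(0) < 0$, then
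  $\dot r < 0$ at all times. If $0 \leq r(0) < q(0)$, then
  $\dot r^2 \leq 4 + 2\,g\left(r(0)\right) - 2\,g(r) \leq v(r)^2$. A
  primitive $\Phi$ of $1/v$ is increasing, and the claim follows from
  \begin{displaymath}
    \Phi\left(r(T)\right) \leq \Phi\left(r(0)\right) + T
    < \Phi\left(q(0)\right) + T = \Phi\left(q(T)\right) .
  \end{displaymath}

  \paragraph{Claim 2: $I_T^{CL}(w) = \{u_o\}$.}
  Given $y \in \R$, take a ray $q$ with $q(0) = y$
  satisfying~\eqref{eq:start} and set $x \coloneqq q(T)$. The ray
  $\xi_x$ also satisfies~\eqref{eq:start} and ends at $x$, so Claim~1
  forces $\xi_x(0) = y$. Hence, $\pi_w(\R) = \R$. By
  Corollary~\ref{cor:CL}, $I_T^{CL}(w)$ has only one element, which is
  $u_o$.

  \paragraph{Claim 3: If $T > \pi/(2\sqrt2)$, then $w(0-) \neq w(0+)$.}
  The symmetry $\gamma \mapsto -\gamma$ in~\textbf{(A)} shows that $W$
  is even, so $w(0+) = -w(0-)$. If the two traces agree, they
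  vanish. Then $\xi_0 \equiv 0$, because $g'(0) = 0$, and $W(0) = 0$
  by~\eqref{eq:min}. On the other hand, $g(x) = 4\,x^2 +
  O(x^4)$. Choosing $\gamma(s) = \varepsilon \sin(\pi s/T)$
  in~\eqref{eq:min} gives
  \begin{displaymath}
    W(0) \leq \cA(\gamma)
    = \frac{\pi^2 - 8\,T^2}{4\,T} \; \varepsilon^2 + O(\varepsilon^4) < 0
  \end{displaymath}
  for small $\varepsilon \neq 0$, a contradiction.
\end{proofof}

\end{document}
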